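\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\baselineskip 18pt
\title{The converse of Fatou's theorem in the unit ball\footnote{2020 Mathematics Subject Classification: Primary 32A40; Secondary 31C15, 46E22. Key words: bounded holomorphic function, admissible limit, Hausdorff measure, Drury--Arveson space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find the exact metric condition under which the converse of Fatou's theorem holds in the unit ball of $\mathbb C^n$, $n\ge2$. Every $G_{\delta\sigma}$ set of zero length on the sphere is precisely the set where some bounded holomorphic function has no admissible limit. On the other hand, there is a compact set of Hausdorff dimension one on which every bounded holomorphic function has an admissible limit at some point. For the Drury--Arveson space and for its multipliers we describe the sets of divergence completely: they are the $G_{\delta\sigma}$ sets of capacity zero.
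\end{abstract}

\section{Introduction.}

We write $B$ for the open unit ball of $\mathbb C^n$, $S$ for its boundary, and $T$ for the unit circle. A {\it circle} on $S$ is a set of the form $T\zeta$ with $\zeta\in S$. Put $d(z,w)=|1-\ip zw|$. The function $d^{1/2}$ satisfies the triangle inequality on $\overline B$ (see \cite{Rud}, Section 5.1). A function on $B$ has an {\it admissible limit} at $\zeta\in S$ if it has a finite limit at $\zeta$ within each region
$$D_\alpha(\zeta)=\{z\in B:\ d(z,\zeta)<\alpha(1-|z|)\},\qquad \alpha>1.$$
Let $N(f)$ be the set of points of $S$ where $f$ has no admissible limit, and let $R(f)\subset N(f)$ be the set where it has no finite radial limit.

If $f$ is in the space $H^\infty$ of bounded holomorphic functions on $B$, then $N(f)$ has measure zero. This is due to Fatou for $n=1$ and to Kor\'anyi \cite{Kor} in general. For $n=1$ the converse is known. Lusin \cite{Lus} showed in 1919 that each set of measure zero lies in $R(f)$ for some $f\in H^\infty$. Kolesnikov \cite{Kol} proved that the sets $R(f)$ are exactly the $G_{\delta\sigma}$ sets of measure zero.

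For $n\ge2$ there are results on special sets. Matsushima constructed bounded functions without radial limits on a discrete set, and Alves, Brito and Carando did so for countable sets (see \cite{ABC}). Compact sets of zero length can be treated by means of the peak functions of Davie and \O ksendal \cite{DO}. Admissible limits can also fail on a whole circle (\cite{Rud}, Section 8.4). In the opposite direction, Forstneri\v c \cite{For} proved a Fatou theorem on the edge of a wedge. Such an edge is a generic manifold, so its real dimension is at least $n$.

By a {\it gauge} we mean a continuous, strictly increasing function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$. A subset of $S$ is {\it $\varphi$-null} if it can be covered by sets $Q(\zeta_j,t_j)=\{\eta\in S: d(\eta,\zeta_j)<t_j\}$ with $\sum\varphi(t_j)$ arbitrarily small. The gauge $t^n$ gives the sets of surface measure zero. The null sets of the gauge $t$ are said to have {\it zero length}. The results above leave the following question open.

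\vspace{0.25cm}

{\bf Problem.} {\it Let $n\ge2$. For which gauges $\varphi$ do the theorems of Lusin and Kolesnikov hold for admissible limits and all $\varphi$-null subsets of $S$?}

\vspace{0.25cm}

The answer is the same for both theorems, and it does not depend on $n$.

\vspace{0.25cm}

{\bf Theorem 1.} {\it Let $n\ge2$ and let $\varphi$ be a gauge. The following are equivalent:

(a) $\liminf_{t\to0}\varphi(t)/t>0$;

(b) every $\varphi$-null $G_{\delta\sigma}$ set equals $N(f)$ for some $f\in H^\infty$;

(c) every $\varphi$-null set lies in $N(f)$ for some $f\in H^\infty$;

(d) every compact $\varphi$-null set lies in $N(f)$ for some $f\in H^\infty$.

\noindent The same is true if Euclidean balls are used in the definition of $\varphi$-null sets.}

\vspace{0.25cm}

The necessity of (a) comes from the next theorem.

\vspace{0.25cm}

{\bf Theorem 2.} {\it Let $n\ge2$, and let $G\subset S$ be a $G_\delta$ set which contains a dense union of circles. Then $G$ has a compact subset $E$ with the following property: for any countable family in $H^\infty$ there is a point of $E$ at which all its members have admissible limits.}

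\vspace{0.25cm}

{\bf Corollary 1.} {\it For every $n\ge 2$ there is a compact set $E\subset S$ of Euclidean Hausdorff dimension one such that each $f\in H^\infty$ has an admissible limit at some point of $E$.}

\vspace{0.25cm}

These statements have counterparts for the differentiability of Lipschitz functions, due to Preiss \cite{Pr} for $G_\delta$ sets and to Dor\'e and Maleva \cite{DM} for compact sets. Using a dense family of circles corresponds to their use of a dense family of lines. Our proof is a martingale argument and does not depend on their results.

The sufficiency of (a) follows from a complete description of the sets of divergence for a different class of functions. The Drury--Arveson space $H^2_n$ is the Hilbert space on $B$ with reproducing kernel $k_w(z)=1/(1-\ip zw)$. We denote its norm by $\|\cdot\|$. Its multipliers belong to $H^2_n\cap H^\infty$. For a positive measure $\mu$ on $S$ and $0<r<1$ put
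$$I_r(\mu)=\iint\Re\frac1{1-r\ip\zeta\eta}\,d\mu(\zeta)\,d\mu(\eta),\qquad I(\mu)=\sup_{r<1}I_r(\mu).$$
For a compact $K\subset S$, let $\capa K$ be the supremum of $1/I(\mu)$ over the probability measures on $K$, with $\capa\emptyset=0$. For an open set, take the supremum over its compact subsets. A set has {\it capacity zero} if it lies in open sets of arbitrarily small capacity.

Chalmoukis and Hartz \cite{CH} introduced this capacity. They proved that functions in $H^2_n$ have admissible limits outside a set of capacity zero, and that this size condition is sharp. We determine the exceptional sets themselves.

\vspace{0.25cm}

{\bf Theorem 3.} {\it Let $n\ge1$ and $E\subset S$. The following are equivalent:

(a) $E$ is a $G_{\delta\sigma}$ set of capacity zero;

(b) $E=N(f)=R(f)$ for some multiplier $f$ of $H^2_n$;

(c) $E=N(f)$ or $E=R(f)$ for some $f\in H^2_n$.}

\vspace{0.25cm}

For $n=1$ the multipliers are the functions in $H^\infty$ and capacity zero means measure zero, so Theorem 3 contains Kolesnikov's theorem. It is derived from a result on boundary zeros.

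\vspace{0.25cm}

{\bf Theorem 4.} {\it For each $G_\delta$ set $F\subset S$ of capacity zero there is a multiplier of $H^2_n$, with positive real part, whose admissible limit exists everywhere on $S$ and has $F$ as its zero set.}

\vspace{0.25cm}

For $n=1$ this is Danielyan's theorem \cite{Dan} on a problem of Rubel; see also Hwang and Lappan \cite{HL}. The summation in the proof of Theorem 4 follows \cite{Kol} and \cite{Dan}. The passage from Theorem 4 to Theorem 3 by imaginary powers is taken from \cite{Dan}.

We need two lemmas. For $z\in B$ and $\zeta\in S$ put
$$q(z,\zeta)=\frac{1-|z|}{d(z,\zeta)}\le1,\qquad Mf(\zeta)=\sup_{z\in B}q(z,\zeta)^2|f(z)|.$$
The function $Mf$ is lower semicontinuous. We have $|f|\le Mf(\zeta)$ on the radius to $\zeta$, and $|f|\le\alpha^2Mf(\zeta)$ on $D_\alpha(\zeta)$. The first lemma belongs in substance to the theory of \cite{CH}. We prove it in the form needed here.

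\vspace{0.25cm}

{\bf Lemma 1.} {\it Capacity is countably subadditive on open sets, and sets of zero length have capacity zero. There is an absolute constant $C$ such that}
\begin{equation}\label{weak}
\capa\{Mf>\beta\}\le C\|f\|^2/\beta^2,\qquad f\in H^2_n,\ \beta>0.
\end{equation}

Let $\mathcal P$ be the class of holomorphic functions $h$ on $B$ such that $\Re h>0$ and the kernel $(h(z)+\overline{h(w)})/(1-\ip zw)$ is positive semidefinite. The second lemma is a substitute in the ball for Lemma 2 of \cite{Kol}. Its proof uses an iteration of the kind introduced by Rubio de Francia \cite{RdF} for weights.

\vspace{0.25cm}

{\bf Lemma 2.} {\it Suppose that $F$ has capacity zero and lies in an open set $G\subset S$, and let $0<\epsilon<1$. There is $g\in\mathcal P$ with $|g|<1$ such that:

1) $g$ has an admissible limit everywhere on $S$;

2) $g(z)\to1$ as $z\to\zeta$ in $B$, for each $\zeta\in F$;

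3) $Mg\le\epsilon$ on $S\setminus G$, and $|g(z)|\le\epsilon$ for $|z|\le1-\epsilon$.}

\vspace{0.25cm}

We do not describe all sets $N(f)$ with $f\in H^\infty$ when $n\ge2$. For that class our complete answer concerns the metric question stated above.

\section{Proofs.}

{\it Proof of Theorem 2.} We construct a random walk which moves along circles of $G$ and changes its circle only where the given functions oscillate in complex tangential directions. Boundedness of the functions makes these changes rare.

Put
$$t_k=2^{-k},\qquad r_k=e^{-t_k},\qquad \rho_k=(r_{k+1}^2-r_k^2)^{1/2},\qquad k\ge0.$$
Then $r_k/r_{k+1}=e^{-t_{k+1}}$. After multiplication by positive constants, the members of a countable family in $H^\infty$ are the components of a holomorphic map $f:B\to\ell^2$ with $|f|\le1$. So it is enough to consider such maps.

{\it Step 1. The set $E$.} By the Cauchy estimates there are numbers $0<\eta_k\le t_k$, independent of $f$, such that
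$$|f(r_kx)-f(r_ky)|\le t_k\quad\text{for } x,y\in S,\ |x-y|\le\eta_k.$$
Choose a finite union of circles $C_k\subset G$ and a Borel map $\pi_k:S\to C_k$ with $|\pi_k(x)-x|\le\eta_k$.

Call a sequence $(x_k)_{k\ge0}$ in $S$ a {\it path} if $x_0\in C_0$ and, for each $k$, either $x_{k+1}=x_k$, or $x_{k+1}\in C_{k+1}$ and $d(x_k,x_{k+1})\le t_k$. We say that the path {\it jumps} at $k$ if $x_{k+1}\ne x_k$. By the triangle inequality each path has a limit $x_\infty$, and
\begin{equation}\label{path}
d(x_k,x_\infty)\le16t_k.
\end{equation}
The paths form a compact subset of $S^{\mathbb N}$, on which $x_\infty$ is continuous. An upper bound on the number of jumps in a given set of indices is a closed condition.

Write $G=\bigcap_{j\ge1}G_j$ with $G_j$ open, and put $m_j=20\cdot4^j$. Let $K_j$ be the set of limits of paths with at most $m_j$ jumps in all. It is compact and lies in $\bigcup_k C_k\subset G$. So we can choose integers $0=k_0<k_1<k_2<\cdots$ such that
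$$x\in K_j,\ \zeta\in S,\ d(x,\zeta)\le16t_{k_j}\quad\Longrightarrow\quad\zeta\in G_j.$$
Let $E$ be the set of limits of those paths which, for every $j\ge1$, have at most $m_j$ jumps at indices $k<k_j$. Then $E$ is compact. Stopping such a path at the index $k_j$ shows that $x_{k_j}\in K_j$. Hence $E\subset G$ by (\ref{path}). The set $E$ does not depend on $f$.

{\it Step 2. The random walk.} Fix $f$, and put $\delta_k=2^{-j}$ for $k_{j-1}\le k<k_j$. For $x\in S$ let $\sigma_x$ be the uniform probability measure on the unit sphere of the complex hyperplane $x^\perp$. Define the continuous functions
$$\omega_k(x)=\int|f(r_kx+\rho_k\xi)-f(r_kx)|^2\,d\sigma_x(\xi).$$
Let $P_t$ be the harmonic measure on $T$ of the point $e^{-t}$, and let $P_0$ be the unit mass at $1$. For $t>0$ the density of $P_t$ at $e^{i\theta}$, with respect to $d\theta$, is
$$\frac1\pi\sum_{m\in\mathbb Z}\frac t{t^2+(\theta+2\pi m)^2}.$$
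We shall use the relations
\begin{equation}\label{pois}
P_s*P_t=P_{s+t},\qquad P_s\le\max(s/t,\,t/s)\,P_t\qquad(s,t>0).
\end{equation}

Fix $U_0\in C_0$. Given $U_k\in S$, we define random points $U'_{k+1},U_{k+1}\in S$ and $\lambda_k\in T$ by one of two rules.

(i) If $k$ is odd and $\omega_k(U_k)\ge\delta_k$, we call the step {\it lateral}. We choose $\xi$ with distribution $\sigma_{U_k}$ and put
$$U'_{k+1}=(r_kU_k+\rho_k\xi)/r_{k+1},\qquad U_{k+1}=\pi_{k+1}(U'_{k+1}),\qquad\lambda_k=1.$$
In this case $d(U_k,U_{k+1})\le1-e^{-t_{k+1}}+\eta_{k+1}\le t_k$.

(ii) Otherwise we choose $\lambda_k$ with distribution $P_{t_{k+1}}$ and put $U_{k+1}=U'_{k+1}=\lambda_kU_k$.

Let $\mathcal F_k$ be the $\sigma$-algebra generated by the choices made before step $k$. Put
$$X_k=f(r_kU_k),\qquad \Delta_k=f(r_{k+1}U'_{k+1})-X_k.$$
The mean value property in case (i), and the Poisson formula in case (ii), give $\mathbb E(\Delta_k\mid\mathcal F_k)=0$. Also $|X_{k+1}-X_k-\Delta_k|\le t_{k+1}$. Thus the partial sums of $\sum\Delta_k$ form a martingale in $\ell^2$ which is bounded by $3$. It follows that $X_k$ almost surely has a limit $X_\infty$, and that
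\begin{equation}\label{var}
\sum_k\mathbb E|\Delta_k|^2\le9.
\end{equation}

When step $k$ is lateral, $\mathbb E(|\Delta_k|^2\mid\mathcal F_k)=\omega_k(U_k)\ge\delta_k$. By (\ref{var}), the expected number of lateral steps with $k<k_j$ is at most $9\cdot2^j$. So the probability that this number exceeds $m_j$ for some $j$ is at most $\sum_{j\ge1}9\cdot2^j/m_j<1/2$.

Since $\mathbb E|1-\lambda_i|^2\le2(1-e^{-t_{i+1}})\le t_i$, the products $\Lambda_k=\prod_{i\ge k}\lambda_i$ converge almost surely. Put $V_k=\Lambda_kU_k$. In case (ii) we have $V_{k+1}=V_k$. In case (i) we have $V_{k+1}=\Lambda_kU_{k+1}\in C_{k+1}$ and $d(V_k,V_{k+1})\le t_k$. Hence $(V_k)$ is a path which jumps only at lateral steps. Its limit $\zeta$ therefore belongs to $E$ with probability greater than $1/2$. It remains to show that, almost surely, every component of $f$ has an admissible limit at $\zeta$.

{\it Step 3. Passing from $U_k$ to $V_k$.} Let $g\ge0$ be continuous on $T$, and write $g_y(x)=\int g(\tau x)\,dP_y(\tau)$. We claim that
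\begin{equation}\label{dom}
\mathbb E\big(g_{t_k}(\Lambda_k)\mid\mathcal F_k\big)\le4e\int g\,dP_{t_{k+1}}.
\end{equation}
For $i\ge k$ put $y_i=t_k+t_i$, so that $y_i=y_{i+1}+t_{i+1}$. Given $\mathcal F_i$, the variable $\lambda_i$ has distribution $P_a$, where $a=0$ or $a=t_{i+1}$. By (\ref{pois}),
\begin{align*}
\mathbb E\big(g_{y_{i+1}}(\lambda_k\cdots\lambda_i)\mid\mathcal F_i\big)&=g_{y_{i+1}+a}(\lambda_k\cdots\lambda_{i-1})\\
&\le(1+t_{i+1}/t_k)\,g_{y_i}(\lambda_k\cdots\lambda_{i-1}).
\end{align*}
The product of the factors $1+t_{i+1}/t_k$ over $i\ge k$ is at most $e$. Iterating and letting $i\to\infty$, we bound the left side of (\ref{dom}) by $e\,g_{2t_k}(1)$. Since $P_{2t_k}\le4P_{t_{k+1}}$, the claim follows. As we condition on $\mathcal F_k$, the function $g$ may depend on $U_k$.

For even $k$ apply (\ref{dom}) to
$$g(x)=|f(r_{k+1}xU_k)-X_k|^2+\big(\omega_{k+1}(xU_k)-\delta_{k+1}\big)^+.$$
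Step $k$ is of type (ii), and step $k+1$ is lateral whenever the second term of $g(\lambda_k)$ is positive. Hence
$$\mathbb E\int g\,dP_{t_{k+1}}\le\mathbb E|\Delta_k|^2+\mathbb E|\Delta_{k+1}|^2.$$
By (\ref{var}) and (\ref{dom}), the numbers $g_{t_k}(\Lambda_k)$, taken over even $k$, almost surely have a finite sum. Since $\delta_k\to0$, we obtain almost surely
$$\int_T\Big(|f(r_{k+1}\tau V_k)-X_k|^2+\omega_{k+1}(\tau V_k)\Big)\,dP_{t_k}(\tau)\to0$$
along even $k$. Since $X_k\to X_\infty$, it follows that, along even $k$,
\begin{equation}\label{mean}
\int_T\int\big|f\big(\tau(r_{k+1}V_k+\rho_{k+1}\xi)\big)-X_\infty\big|^2\,d\sigma_{V_k}(\xi)\,dP_{t_k}(\tau)\to0.
\end{equation}

{\it Step 4. The admissible limit.} Fix an outcome for which (\ref{mean}) holds. Passing to a component, we may suppose that $f$ is scalar. Let $z_m\to\zeta$ in some $D_\alpha(\zeta)$. Choose an even $k=k(m)$ such that $t=t_k$ satisfies $t/4<1-|z_m|\le t$. By (\ref{path}),
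\begin{equation}\label{near}
d(z_m,V_k)\le2(\alpha+16)t.
\end{equation}
For each $m$ use orthonormal coordinates in $\mathbb C^n=\mathbb C\times\mathbb C^{n-1}$ in which $V_k=(1,0)$, and put
$$\Phi_m(w,w')=f\big(e^{-tw}(1,\sqrt t\,w')\big).$$
These functions are holomorphic and bounded by $1$ on the convex domain $\Omega=\{2\Re w>|w'|^2\}$, because $e^{-2t\Re w}(1+t|w'|^2)<1$ there.

Let $\Phi$ be a locally uniform limit of a subsequence. The points of (\ref{mean}) with $\tau=e^{ist}$, $|s|\le1$, correspond to
$$w=\tfrac12-is,\qquad |w'|^2=(e^{t/2}-1)/t.$$
The last number tends to $1/2$, and on this arc $dP_t\ge ds/(2\pi)$. Thus (\ref{mean}) gives $\Phi(\frac12-is,w')=X_\infty$ for $|s|\le1$ and $|w'|^2=1/2$. By the maximum principle this holds for $|w'|^2\le1/2$. The identity theorem, applied first in $w$, now gives $\Phi\equiv X_\infty$. By Montel's theorem $\Phi_m\to X_\infty$ locally uniformly in $\Omega$.

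By (\ref{near}), for large $m$ we can write $z_m=e^{-tw_m}(1,\sqrt t\,w'_m)$ with $w_m$ bounded. Since $|z_m|<1$, the vectors $w'_m$ are bounded too. Moreover,
$$t\,(2\Re w_m-|w'_m|^2)=-\log|z_m|^2+O(t^2)\ge t/2+O(t^2).$$
So the points $(w_m,w'_m)$ eventually stay in a compact subset of $\Omega$. Therefore $f(z_m)=\Phi_m(w_m,w'_m)\to X_\infty$, as required. \hfill$\Box$

\vspace{0.25cm}

{\it Proof of Lemma 1.} Write $u(z,w)=\Re\,(1-\ip zw)^{-1}$, which is positive. The energy $I_r(\mu)$ increases with $r$, because $\iint\ip\zeta\eta^m\,d\mu\,d\mu\ge0$ for all $m$. Put $f_\mu(z)=\int(1-\ip z\eta)^{-1}d\mu(\eta)$. The dilation $f_\mu(rz)$ has squared norm $I_{r^2}(\mu)$, so $\|f_\mu\|^2=I(\mu)$.

Let $\mu$ be a probability measure of finite energy on a compact subset of a union of open sets $O_j$. Split $\mu$ into its restrictions $\mu_j$ to disjoint Borel subsets of the $O_j$. Positivity of the kernel and inner regularity give $\mu_j(S)^2\le I(\mu_j)\capa O_j$ and $\sum I(\mu_j)\le I(\mu)$. By the Cauchy--Schwarz inequality, $1\le I(\mu)\sum\capa O_j$. This is subadditivity.

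For (\ref{weak}) we need two forms of Harnack's inequality. By the Schwarz--Pick lemma, a positive pluriharmonic function $v$ on $B$ satisfies
$$v(z)\le\frac{4\,d(z,z')^2}{(1-|z|^2)(1-|z'|^2)}\,v(z').$$
Since $d(z,|z|\zeta)\le2d(z,\zeta)$, this yields
\begin{equation}\label{h1}
q(z,\zeta)^2\,v(z)\le16\,v(|z|\zeta).
\end{equation}
Next, if $0\le r\le s<1$ and $|\lambda|\le1$, then the pseudohyperbolic distance between $rs\lambda$ and $r\lambda$ is at most $r/(1+r+r^2)\le1/3$. Hence for all $r,s\in[0,1)$ and $\zeta,\eta\in S$,
\begin{equation}\label{h2}
u(r\zeta,s\eta)\le2u(r\zeta,\eta)+2u(\zeta,s\eta).
\end{equation}

We now use the linearization method of Kolmogorov, Seliverstov and Plessner. Let $\mu$ be a probability measure of finite energy on a compact set $K\subset\{Mf>\beta\}$. By compactness there is a Borel map $z:K\to B$ with finitely many values such that $q(z(\zeta),\zeta)^2|f(z(\zeta))|>\beta$. On some Borel set $A$ with $\mu(A)\ge1/4$ the values $f(z(\zeta))$ lie in one quadrant. Put
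$$\Psi=\int_Aq(z(\zeta),\zeta)^2\,k_{z(\zeta)}\,d\mu(\zeta),\qquad \Psi_0=\int_Kk_{|z(\zeta)|\zeta}\,d\mu(\zeta).$$
Then $|\ip f\Psi|\ge\beta/6$. The squared norms of $\Psi$ and $\Psi_0$ are double integrals of $u$. Applying (\ref{h1}) in each variable gives $\|\Psi\|\le16\|\Psi_0\|$. By (\ref{h2}),
$$\|\Psi_0\|^2\le4\Re\ip{f_\mu}{\Psi_0}\le4I(\mu)^{1/2}\|\Psi_0\|.$$
Therefore $\beta/6\le64\|f\|I(\mu)^{1/2}$, which proves (\ref{weak}).

Finally, for $0<t<1$ the function $f=t\,k_{(1-t)\zeta}$ satisfies $\|f\|^2\le t$, and $Mf\ge|f|>1/2$ on $Q(\zeta,t)$. So $\capa Q(\zeta,t)\le4Ct$. By subadditivity, sets of zero length have capacity zero. \hfill$\Box$

\vspace{0.25cm}

Before proving Lemma 2 we record some properties of $\mathcal P$. It contains the positive constants. It is closed under positive multiples, sums and locally uniformly convergent series. It also contains each $k_a$, $a\in B$. Indeed, with $b(z)=\ip za$,
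$$k_a(z)+\overline{k_a(w)}=1+k_a(z)\overline{k_a(w)}\big(1-b(z)\overline{b(w)}\big)$$
and
$$\frac{1-b(z)\overline{b(w)}}{1-\ip zw}=1+\frac{\ip zw-b(z)\overline{b(w)}}{1-\ip zw},$$
and the last kernel is positive semidefinite by the Schur product theorem.

Let $\Pi$ be the right half-plane. For holomorphic $\psi:\Pi\to\Pi$ and holomorphic $\chi$ on $\Pi$ with $|\chi|\le1$, the Pick kernels
$$\frac{\psi(a)+\overline{\psi(b)}}{a+\overline b},\qquad\frac{1-\chi(a)\overline{\chi(b)}}{a+\overline b}$$
are positive semidefinite. Also, $f$ is a multiplier of $H^2_n$ of norm at most $1$ exactly when $(1-f(z)\overline{f(w)})/(1-\ip zw)$ is positive semidefinite (see \cite{AM} for both facts). So the Schur product theorem gives, for $h\in\mathcal P$,
\begin{equation}\label{calc}
\psi\circ h\in\mathcal P,\qquad \chi\circ h\ \text{ is a multiplier of norm at most }1.
\end{equation}

We also note that $Mf$ is continuous when $f$ is continuous on $\overline B$. To check upper semicontinuity, let $\zeta_j\to\zeta$ and $z_j\to z\in\overline B$. The upper limit of $q(z_j,\zeta_j)^2|f(z_j)|$ is at most $Mf(\zeta)$ if $z\in B$. It is zero if $z\in S\setminus\{\zeta\}$, and it is at most $|f(\zeta)|\le Mf(\zeta)$ if $z=\zeta$.

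\vspace{0.25cm}

{\it Proof of Lemma 2.} {\it Step 1. Potentials.} Let $K\subset S$ be compact and nonempty, and let $c>\capa K$. We claim that there is $h\in\mathcal P$, continuous and with positive real part on $\overline B$, such that
\begin{equation}\label{pot}
\Re h\ge1\ \text{on }K,\qquad\|h\|^2\le c,\qquad|h(z)|\le\frac{2c}{\min_{\eta\in K}d(z,\eta)}.
\end{equation}
For empty $K$, a small positive constant will serve in place of $h$.

Let $\mu_r$ minimize $I_r$ among the probability measures on $K$, and put $\gamma_r=I_r(\mu_r)$. Since $I_r$ increases with $r$, any weak-star cluster point $\mu$ of $\mu_r$ as $r\to1$ satisfies $I(\mu)\le\lim\gamma_r$. So we can fix $r$ with $1/\gamma_r<c$. Put $h(z)=f_{\mu_r}(rz)/\gamma_r$. Varying $\mu_r$ in the direction of a point mass shows that $\Re h\ge1$ on $K$. Next, $\|h\|^2=I_{r^2}(\mu_r)/\gamma_r^2\le1/\gamma_r$. The last estimate in (\ref{pot}) follows from $|1-\lambda|\le2|1-r\lambda|$ for $|\lambda|\le1$. Finally, $h\in\mathcal P$ because it is a positive multiple of an average of the functions $k_{r\eta}$.

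{\it Step 2. Covering $F$ by compact sets.} For any positive numbers $\delta_1,\delta_2,\dots$ there are compact sets $K_l$ with $\capa K_l<\delta_l$ such that each point of $F$ lies in infinitely many $K_l$.

To see this, take an open set $O\supset F$ with $\capa O<4^{-m}$. Apply Step 1 to compact sets increasing to $O$, and let $h_m$ be a weak cluster point in $H^2_n$ of the resulting functions. Then $\|h_m\|\le2^{-m}$ and $\Re h_m\ge0$. The Poisson formula gives
$$\Re h_m(e^{-t}\zeta)\ge P_t\{\tau\in T:\tau\zeta\in O\}.$$
For $\zeta\in F$ the right side tends to $1$ as $t\to0$. Hence $\Phi=\sum h_m$ belongs to $H^2_n$, and $M\Phi=\infty$ on $F$.

By grouping the terms of its homogeneous expansion, write $\Phi=\sum_{l\ge0}p_l$, where the $p_l$ are polynomials and the norms $\|p_l\|$, $l\ge1$, are as small as we please. On $F$ we have $\sum Mp_l=\infty$. By (\ref{weak}), the compact sets $K_l=\{Mp_l\ge2^{-l}\}$ then have the required properties.

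{\it Step 3. Functions which dominate their maximal functions.} Let $L\subset S$ and $Y\subset\overline B\setminus L$ be compact, and let $\kappa>0$. We claim that there is $\delta>0$ such that, for every compact $K\subset L$ with $\capa K<\delta$, some $w\in\mathcal P\cap C(\overline B)$ satisfies
\begin{equation}\label{maj}
\Re w\ge1/2\ \text{on }K,\qquad|w|\le\kappa\ \text{on }Y,\qquad Mw\le8\,\Re w\ \text{on }S.
\end{equation}

Say that a sequence of compact sets $K_l\subset S$ {\it shrinks} if $\capa K_l\to0$ and each neighborhood of $L$ contains $K_l$ for all large $l$. It suffices to show that, for any shrinking sequence, (\ref{maj}) can be achieved with $K=K_l$ for all large $l$.

Given a shrinking sequence, take $h_l$ from Step 1 with $c=\capa K_l+1/l$, and put
$$v_l=\big(h_l/(1+h_l)\big)^{1/2}.$$
By (\ref{calc}), $v_l\in\mathcal P\cap C(\overline B)$. We have $|v_l|\le1$ and $|\arg v_l|\le\pi/4$. On $K_l$ we have $|v_l|^2\ge1/2$, so $\Re v_l\ge1/2$ there. By (\ref{pot}), $v_l\to0$ uniformly on compact subsets of $\overline B\setminus L$.

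For each $\beta>0$ the compact sets $\{Mv_l\ge\beta\}$ again form a shrinking sequence. Their capacities tend to zero by (\ref{weak}), because $(Mv_l)^2\le Mh_l$ and $\|h_l\|\to0$. Also $Mv_l\to0$ uniformly on each compact set $Z\subset S\setminus L$. Indeed, $v_l\to0$ uniformly on a fixed neighborhood of $Z$ in $\overline B$, and on each ball $|z|\le1-a$. For the remaining points $z$ we have $q(z,\zeta)=O(a)$, uniformly in $\zeta\in Z$.

So the construction can be repeated. For every finite sequence $s=(j_1,\dots,j_m)$ of positive integers we define a shrinking sequence $(K^s_l)_l$, with associated functions $v^s_l$, by
$$K^\emptyset_l=K_l,\qquad K^{(s,j)}_l=\{Mv^s_l\ge2^{-j}\}.$$
At a given point of $S$, let $j\ge1$ be the least integer with $Mv^s_l\ge2^{-j}$. At that point $Mv_l^s\le2^{1-j}$ and $\Re v_l^{(s,j)}\ge1/2$. Hence
\begin{equation}\label{iter}
Mv^s_l\le4\sum_{j\ge1}2^{-j}\,\Re v^{(s,j)}_l\quad\text{on }S.
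\end{equation}
Put $c_s=2^{-m-j_1-\dots-j_m}$, so that $c_\emptyset=1$ and $\sum_sc_s=2$. Define
$$w_l=\sum_sc_sv^s_l.$$
The series converges uniformly on $\overline B$. Thus $w_l\in\mathcal P\cap C(\overline B)$ and $\Re w_l\ge1/2$ on $K_l$. Since $c_{(s,j)}=2^{-1-j}c_s$, inequality (\ref{iter}) gives $Mw_l\le8\Re w_l$ on $S$. By dominated convergence over $s$, $w_l\to0$ uniformly on $Y$. This proves the claim.

{\it Step 4. The function $g$.} Write $G=\bigcup_{i\ge1}L_i$ with $L_i$ compact. For $i,l\ge1$ let $\delta_{il}$ be given by Step 3 with
$$L=L_i,\qquad Y=(S\setminus G)\cup\{|z|\le1-2^{-i-l}\epsilon\},\qquad\kappa=2^{-i-l}\epsilon/8.$$
For each $i$, apply Step 2 and intersect the resulting sets with $L_i$. We get compact sets $K_{il}\subset L_i$ with $\capa K_{il}<\delta_{il}$, such that each point of $F$ lies in infinitely many of them. Let $w_{il}$ be the corresponding functions from (\ref{maj}), and put $H=\sum_{i,l}w_{il}$. This series converges locally uniformly in $B$, so $H\in\mathcal P$. By (\ref{maj}), $MH\le\epsilon$ on $S\setminus G$, and $|H(z)|\le\epsilon$ for $|z|\le1-\epsilon$.

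Let $\zeta\in S$. Suppose first that $\sum\Re w_{il}(\zeta)=\infty$, which is the case for every $\zeta\in F$. The terms are continuous on $\overline B$ and nonnegative, so $\Re H(z)\to+\infty$ as $z\to\zeta$. Suppose next that the sum is finite. Then $\sum Mw_{il}(\zeta)<\infty$ by (\ref{maj}). So the series for $H$ converges uniformly on every $D_\alpha(\zeta)$, and $H$ has an admissible limit at $\zeta$, with nonnegative real part.

It follows that $g=H/(1+H)$ satisfies 1) and 2). It belongs to $\mathcal P$ by (\ref{calc}), and $|g|<1$. It satisfies 3) because $|g|\le|H|$. \hfill$\Box$

\vspace{0.25cm}

{\it Proof of Theorem 4.} Take open sets $G_1\supset G_2\supset\cdots$ whose intersection is $F$. Let $g_k$ be given by Lemma 2 for $F$, $G_k$ and $\epsilon=2^{-k}$. By 3), the series $h=\sum g_k$ converges locally uniformly, so $h\in\mathcal P$. By 2), $\Re h(z)\to+\infty$ as $z$ tends to any point of $F$.

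If $\zeta\notin F$, then $Mg_k(\zeta)\le2^{-k}$ for all large $k$. So the series converges uniformly on each $D_\alpha(\zeta)$, and by 1) its sum has an admissible limit at $\zeta$.

The function $1/(1+h)$ is a multiplier by (\ref{calc}), and it has the stated properties. \hfill$\Box$

\vspace{0.25cm}

{\it Proof of Theorem 3.} Assume (a), and write $E=\bigcup_{m\ge1}F_m$, where the $F_m$ are $G_\delta$ sets. They have capacity zero. Let $h_m\in\mathcal P$ be the function just constructed for $F_m$, and put
$$\psi_m=\exp\big(i\log(1+h_m)\big),\qquad f=\sum_{m\ge1}100^{-m}\psi_m.$$
We have $e^{-\pi/2}\le|\psi_m|\le e^{\pi/2}$. By (\ref{calc}) the multiplier norm of $\psi_m$ is at most $e^{\pi/2}$. So the series converges uniformly and $f$ is a multiplier. Each $\psi_m$ has admissible limits off $F_m$, and hence $N(f)\subset E$.

Let $\zeta\in E$, and let $m$ be the first index with $\zeta\in F_m$. Along the radius to $\zeta$, the continuous argument $\log|1+h_m|$ of $\psi_m$ tends to infinity. Thus $\psi_m$ takes both positive and negative values on this radius arbitrarily near $\zeta$, and its radial oscillation at $\zeta$ is at least $2e^{-\pi/2}$. The earlier terms have limits at $\zeta$. Therefore the radial oscillation of $f$ at $\zeta$ is at least
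$$2\cdot100^{-m}\big(e^{-\pi/2}-e^{\pi/2}/99\big)>0.$$
So $E\subset R(f)$, and (b) holds.

Clearly (b) implies (c). To show that (c) implies (a), let $f\in H^2_n$. For fixed $\alpha,m,j$, consider the points $\zeta$ for which there are $z,z'\in D_\alpha(\zeta)$ with $|z|,|z'|>1-1/j$ and $|f(z)-f(z')|>1/m$. They form an open set. Intersecting over $j$, and taking the union over the integers $\alpha\ge2$ and $m\ge1$, we obtain $N(f)$. So $N(f)$ is a $G_{\delta\sigma}$ set. The same argument with radii applies to $R(f)$.

Choose polynomials $p_j$ with $\|f-p_j\|\le4^{-j}$. By (\ref{weak}), the open set $O_j=\{M(f-p_j)>2^{-j}\}$ has capacity at most $C4^{-j}$. If $\zeta$ lies in only finitely many $O_j$, then $p_j\to f$ uniformly on each $D_\alpha(\zeta)$, so $\zeta\notin N(f)$. By subadditivity $N(f)$ has capacity zero, and so has its subset $R(f)$. \hfill$\Box$

\vspace{0.25cm}

{\it Proof of Theorem 1.} The argument applies to both kinds of balls. Assume (a). Every $\varphi$-null set then has zero length; in the Euclidean case we use $d(\zeta,\eta)\le|\zeta-\eta|$. So (b) follows from Lemma 1 and Theorem 3. Every $\varphi$-null set lies in a $\varphi$-null $G_\delta$ set, so (b) implies (c). It is clear that (c) implies (d).

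Suppose that (a) fails. A circle can be covered by $O(1/t)$ balls of radius $t$, so every circle is $\varphi$-null. Hence a dense countable union of circles lies in a $\varphi$-null $G_\delta$ set $G$. The compact set $E\subset G$ given by Theorem 2 shows that (d) fails. \hfill$\Box$

\vspace{0.25cm}

{\it Proof of Corollary 1.} Take a gauge equal to $t/\log(1/t)$ for small $t$. By the Euclidean case of Theorem 1, there is a compact null set $E$ for this gauge which lies in no $N(f)$ with $f\in H^\infty$. Its Hausdorff dimension is at most one. Theorem 1 with the gauge $t$ shows that the dimension cannot be smaller. \hfill$\Box$

\end{document}
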